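# Exact modes, area theorem and stability of acoustic transparency in a strained paramagnetic crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transverse-longitudinal acoustic pulses in a strained crystal with impurities of effective spin $S=1$ are studied without the slowly varying envelope approximation. The two-component equations remain integrable when the resonance line is broadened by a correlated spread of the spin-phonon constants. For such a line we derive an area theorem valid at any pulse duration and chirp. A necessary and sufficient condition for a transparency pulse to invert the spins completely is found, together with two-sided bounds on the peak excitation of every such pulse. The five known modes of transparency are recovered in the long-pulse limit, with a corrected anisotropy constant. Finally, we prove that the exponentially localized pulses of all five modes, and their nonlinear superpositions, are orbitally stable in the elastic energy norm within the two-component model. The last three results hold for both sharp and broadened lines.

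## I. INTRODUCTION

The theory of self-induced transparency [1] rests on a lossless pulse and on an area theorem, which suggests that this pulse is robust. Shiren [2] carried the phenomenon over to hypersound in paramagnetic crystals. In acoustics, shear and compression can travel together and interact through the impurities, which gives rise to new regimes of propagation [3].

For a strained cubic crystal with $S=1$, these regimes were classified by Sazonov and Ustinov [4], following their optical work [5]. In the slowly varying envelope (SVE) approximation, and for a sharp line, they found five modes. These are acoustic self-induced transparency (ASIT), supertransparency (ASIST), extraordinary transparency (AEOT), and positive and negative nonresonant transparency (APNT and ANNT). They left open inhomogeneous broadening, the area theorem, stability, and pulses too short for the SVE approximation.

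Most of the available theory concerns the last question. The sharp-line two-component equations have a Lax pair [6–8], and their solitons and breathers have been constructed [7,9–11]. Inversion by carrier-free solitons was examined in Ref. 9. An integrable form of broadening is known for one-component fields [12]. For the Maxwell–Bloch envelope equations, there are rigorous results on solitonless asymptotics and on well-posedness [13]. To our knowledge, no area theorem, no inversion criterion for breathers of arbitrary duration and no nonlinear stability theorem has been obtained for the two-component system. We supply all three.

Section II formulates the model. Section III extends the Lax pair to a broadened line and gives the area theorem. The pulses are constructed in Section IV and classified in Section V. Their stability is proved in Section VI.

## II. BASIC MODEL

We keep the assumptions that lead to Eqs. (20)–(23) of Ref. 4. The two sound velocities equal $a$, propagation along $z$ is unidirectional, and the displacement lies in the plane of the $z$ axis and the static deformation axis. Each impurity then acts as a two-level centre with a unit Bloch vector $\mathbf R$. Allowing the centres to differ, we write the equations in terms of $\tau=t-z/a$ as

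$$\partial_\tau\mathbf R=\mathbf H\times\mathbf R,\qquad \mathbf H=(g_1u_1,\,g_2u_2,\,0),\tag{1}$$

$$\partial_z u_j=-\partial_\tau\langle g_jR_j\rangle,\qquad j=1,2.\tag{2}$$

Here $u_1,u_2$ are the normalized components of the total strain, static plus acoustic. Their static values are $c_0=\cos\theta_0$ and $s_0=\sin\theta_0$. The spin-phonon constants $g_1,g_2>0$ have the dimension of frequency. Angle brackets denote integration over their distribution, which is a finite positive measure of compact support. Its total mass $\beta$ is proportional to the concentration and to the equilibrium population difference.

For each centre put

$$\omega_0^2=g_1^2c_0^2+g_2^2s_0^2,\qquad \mathbf n=\frac{(g_1c_0,\,g_2s_0,\,0)}{\omega_0},\qquad \mathbf m=\frac{(-g_2s_0,\,g_1c_0,\,0)}{\omega_0}.\tag{3}$$

Before the pulse, $\mathbf R=\mathbf n$. The degree of excitation is $P=(1-\mathbf R\cdot\mathbf n)/2$, so $P=1$ means complete inversion.

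For identical centres, Eqs. (1) and (2) become Eqs. (20)–(23) of Ref. 4 under the substitution

$$\mathbf H\cdot\mathbf n=\omega_0+2E_\parallel,\quad \mathbf H\cdot\mathbf m=2E_\perp,\quad W=W_0\,\mathbf R\cdot\mathbf n,\quad \sigma=-W_0(\mathbf R\cdot\mathbf m+iR_3).$$

The constants of that paper are given by $2\beta_\perp|W_0|=\beta g_1^2g_2^2/\omega_0$ and

$$d=\frac{2\omega_0^2}{g_1g_2},\qquad \delta=\frac{g_1^2-g_2^2}{g_1g_2}\sin2\theta_0,\qquad d_*^2\equiv d^2+\delta^2=\frac{4\omega_0^2}{g_1^2}+\frac{4\omega_0^2}{g_2^2}-4.\tag{4}$$

Indeed, in the basis $(\mathbf m,\mathbf n)$ the matrix $\mathrm{diag}(g_1^2,g_2^2)$ equals

$$\frac{g_1^2g_2^2}{\omega_0^2}\begin{pmatrix}1&-\delta/2\\-\delta/2&d_*^2/4\end{pmatrix}.$$

Diagonalizing this matrix shows that all $\omega_0>0$, $d>0$ and $\delta$ occur. Hence every propagation angle is covered.

Since the splitting is itself produced by strain, a spread of $g_1$ and $g_2$ broadens the line. We allow any line shape, but require that

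$$g_1^2-g_2^2=k\tag{5}$$

be the same for all centres. A sharp line always satisfies (5). So does an isotropic coupling, $g_1=g_2$, of arbitrarily distributed strength.

Some correlation between $g_1$ and $g_2$ is needed for transparency. Suppose that their distribution has a density in the plane, and that an exponentially localized pulse with $u_1/c_0>0$ leaves the centres unexcited. The residual transverse spin is real analytic in $(g_1,g_2)$ for $g_1>0$, so it vanishes identically. Its term linear in $g_2$ is proportional to

$$\int\left(\frac{u_2}{u_1}-\frac{s_0}{c_0}\right)e^{-ig_1\vartheta}\,d\vartheta,\qquad \vartheta=\int u_1\,d\tau .$$

Therefore $u_2/u_1=s_0/c_0$, and the pulse drives no transitions at all.

Let $u=u_1+iu_2=re^{i\theta}$. Equations (1) and (2) give $\partial_zu=i\langle g_1g_2R_3\rangle u$. Thus $r$ is independent of $z$, as for a sharp line [6,11]. With the new time $T=\int_0^\tau r\,d\tau'$ we obtain

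$$\partial_T\mathbf R=(g_1\cos\theta,\,g_2\sin\theta,\,0)\times\mathbf R,\qquad \partial_z\theta=\langle g_1g_2R_3\rangle.\tag{6}$$

We call an input $u(\tau,0)$ *admissible* if it is continuous and nonzero, equals $e^{i\theta_0}$ for $\tau\le0$, and has finite elastic energy $\int|u-e^{i\theta_0}|^2d\tau$. The whole crystal is then at rest for $T\le0$. Since $|\mathbf R|=1$, the right-hand sides of (6) are uniformly Lipschitz. Successive approximations therefore give a unique solution for all $T,z\ge0$.

Put $y=|e^{i\theta}-e^{i\theta_0}|$. From (6) we have $\omega_0\,\partial_T(\mathbf R\cdot\mathbf n)=g_1g_2R_3\sin(\theta-\theta_0)$, and hence

$$\partial_z\int_0^Ty^2\,dT'=-4\langle\omega_0P(T,z)\rangle\le0.\tag{7}$$

So the $L^2(dT)$ norm $\|y\|$ does not grow with $z$.

## III. LAX PAIR AND THE AREA THEOREM

Let $e_j=-i\sigma_j$, where $\sigma_j$ are the Pauli matrices, and write $\hat X=\sum X_je_j$ for a vector $\mathbf X$. For a point $\lambda=(\lambda_1,\lambda_2)$ of the complex conic $\lambda_1^2-\lambda_2^2=k$, consider

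$$\partial_T\psi=\tfrac12\hat U\psi,\qquad \partial_z\psi=\tfrac12\hat V\psi,\tag{8}$$

$$\mathbf U=(\lambda_1\cos\theta,\,\lambda_2\sin\theta,\,0),\qquad \mathbf V=\left\langle\frac{\mathbf M}{\lambda_2^2-g_2^2}\right\rangle,$$

$$\mathbf M=g_1g_2\,(\lambda_1g_2R_1,\ \lambda_2g_1R_2,\ \lambda_1\lambda_2R_3).$$

Condition (5) means that $\lambda_1^2-g_1^2=\lambda_2^2-g_2^2$ for every centre. Using this and the first of Eqs. (6), we find

$$\partial_z\mathbf U-\partial_T\mathbf V+\mathbf U\times\mathbf V=\bigl(\partial_z\theta-\langle g_1g_2R_3\rangle\bigr)(-\lambda_1\sin\theta,\,\lambda_2\cos\theta,\,0).$$

Thus (8) is a Lax pair for (6). At $\lambda=g\equiv(g_1,g_2)$, its first equation is the Schrödinger equation of the corresponding centre.

To each $p=\eta+i\omega$ with $\eta,\omega>0$ we assign the point $\lambda=\gamma(p)$ defined by

$$\gamma_1^2=-p^2+ks_0^2,\qquad \gamma_2^2=-p^2-kc_0^2,\qquad \mathrm{Re}\,\gamma_j>0.\tag{9}$$

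Then $\gamma_2^2-g_2^2=-(\omega_0^2+p^2)$, and $\mathbf V$ is bounded uniformly in $T$ and $z$. In the crystal at rest, $\hat U=\hat U_0$ has eigenvalues $\pm p$ with eigenvectors $\varphi_\pm$, and

$$\hat V=-K(p)\hat U_0,\qquad K(p)=\left\langle\frac{g_1^2g_2^2}{\omega_0(\omega_0^2+p^2)}\right\rangle.\tag{10}$$

Write $\psi=\psi_+\varphi_++\psi_-\varphi_-$. The direction of $\psi$ is the point $\xi=\psi_+/\psi_-$ of the Riemann sphere, and it obeys

$$\partial_T\xi=p\xi+h(T,\xi).\tag{11}$$

Here $h$ is quadratic in $\xi$. Its coefficients are linear in $\cos\theta-c_0$ and $\sin\theta-s_0$, and so are $O(y)$. The function $1/\xi$ obeys an equation of the same type with $-p$ in place of $p$.

Convolution with $e^{-\eta|T|}$ maps $L^2$ boundedly into $L^2\cap L^\infty$. Hence, for $T\ge L$ with $L$ large, the equation

$$\xi(T)=-\int_T^\infty e^{p(T-T')}h(T',\xi(T'))\,dT'\tag{12}$$

is a contraction in the unit ball of $L^2\cap L^\infty$. Its solution tends to zero, is analytic in $p$, and depends continuously on the field in $L^2$. The corresponding $\psi$ decays as $T\to+\infty$, because $\partial_T\ln\psi_-=-p/2+O(y)$. Since Wronskians are constant, it is the only decaying solution up to a factor.

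As $\mathbf V$ is bounded, the second of Eqs. (8) carries a solution that decays at $z=0$ into one that decays at every $z$. Let $\rho(p,z)$ be the value of $\xi$ at $T=0$ for this solution. At $T=0$ the crystal is at rest, so (10) gives

$$\rho(p,z)=\rho(p,0)\,e^{-pK(p)z}.\tag{13}$$

Now suppose that $y$ is integrable over $T$ at the entrance and at the section $z$. This is the usual hypothesis under which an area is defined. Then (12) is a contraction in $L^\infty$ uniformly down to $\eta=0$, and $\rho$ has a limit on the Riemann sphere as $p\to i\omega_0$.

In this limit $\gamma\to g$, and $\varphi_\pm$ can be taken to be the orthonormal energy eigenstates of the centre of frequency $\omega_0$. Unitarity gives $|\rho|=\tan(\Theta/2)$, where $\Theta\in[0,\pi]$ is the angle between $\mathbf R$ and $\mathbf n$ after the pulse. Further,

$$\mathrm{Re}\,\frac{p}{\omega_0^2+p^2}=\frac12\left[\frac{\eta}{\eta^2+(\omega_0-\omega)^2}+\frac{\eta}{\eta^2+(\omega_0+\omega)^2}\right]$$

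is a sum of Poisson kernels. Let the centres have density $f(\omega_0)$, continuous at the frequency considered. Then (13) yields the *area theorem*

$$\tan\frac{\Theta(\omega_0,z)}2=e^{-\mu z/2}\tan\frac{\Theta(\omega_0,0)}2,\qquad \mu=\frac{\pi f(\omega_0)\,g_1^2g_2^2}{\omega_0}.\tag{14}$$

This is the integrated form of $\partial_z\Theta=-(\mu/2)\sin\Theta$. For a long unchirped resonant pulse with a negligible level shift, $\Theta$ is the McCall–Hahn area reduced to $[0,\pi]$. Equation (14), however, holds across the line for any duration, chirp and zero harmonic. The link between the area and the reflection coefficient goes back to Ref. 14.

## IV. DARBOUX TRANSFORMATION AND PULSE SOLUTIONS

We need a version of the Darboux transformation [15] that is nonsingular and invertible for every field. Consider the matrices

$$A_0+A_1\lambda_1e_1+A_2\lambda_2e_2+A_3\lambda_1\lambda_2e_3,$$

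where the $A_j$ are real polynomials in $\lambda_2^2$. They form an algebra, in which we give each $\lambda_j$ degree one. Fix $\gamma=\gamma(p)$. Since $\gamma_2^2$ is not real, an element that vanishes at $\gamma$ is divisible by

$$\Pi=(\lambda_2^2-\gamma_2^2)(\lambda_2^2-\gamma_2^{*2}).$$

The elements of degree at most two are

$$D=b_0+b\lambda_2^2+b_1\lambda_1e_1+b_2\lambda_2e_2+b_3\lambda_1\lambda_2e_3.\tag{15}$$

We write $\bar D$ for the adjugate matrix, obtained by $e_j\to-e_j$.

For a given direction $\xi$ of $\psi$, the condition $D(\gamma)\psi=0$ imposes four real equations on five coefficients, so it has a nonzero solution. Its determinant is a real polynomial in $\lambda_2^2$ of degree at most two that vanishes at $\gamma_2^2$. This polynomial is not identically zero, because for real $\lambda$ it is a sum of squares. We may therefore normalize $D$ so that

$$\det D=\Pi,\qquad b+ib_3=e^{i\chi}.\tag{16}$$

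If $D'$ is another solution, then $D'\bar D$ has degree at most four and vanishes at $\gamma$. It is thus a real multiple of $\Pi$, and $D'$ is a real multiple of $D$. Hence $D=D[\xi]$ is unique up to sign, and $F(\xi)=e^{2i\chi}$ is smooth on the whole sphere and smooth in $p$. Conversely, every matrix (15) with $\det D=\Pi$ is $\pm D[\xi]$ for some $\xi$.

Let $(\theta,\mathbf R)$ solve (6), and let $\psi$ solve (8) at $\gamma$. We claim that

$$\theta'=\theta+2\chi,\qquad \hat R'=D(g)\hat R\,D(g)^{-1}\tag{17}$$

also solve (6). To see this, form

$$Y_1=2\partial_TD+D\hat U-\hat U'D,\qquad Y_2=2\partial_zD+D\hat V-\hat V'D.$$

In $Y_1$ the terms of degree three cancel, because conjugation by $b+b_3e_3$ is a rotation through $2\chi$. In $Y_2$ the numerator $D\hat M-\hat M'D$ vanishes at $\lambda=g$, so it is divisible by $\lambda_2^2-g_2^2$. Thus both $Y_j$ have the form (15).

Differentiating $D(\gamma)\psi=0$ gives $Y_j(\gamma)\psi=0$, so $Y_j$ is a multiple of $D$. But $\mathrm{Tr}(Y_jD^{-1})=0$, since $\det D$ is independent of $T$ and $z$. Hence $Y_j=0$. At $\lambda=g$, the identity $Y_1=0$ gives the Bloch equation for $\mathbf R'$. The leading term of $Y_2=0$ gives $\partial_z\theta'=\langle g_1g_2R_3'\rangle$. This proves the claim.

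Define a smooth involution $\iota$ of the sphere by $\bar D[\xi]=\pm D[\iota(\xi)]$. The matrix $\bar D$ maps solutions of the new Lax pair to solutions of the old one. So $\iota(\xi)$ is the direction of a solution of the new pair, and the transformation it generates undoes (17). At the poles $\xi=\infty$ and $\xi=0$ we have, respectively,

$$D=\hat U_0(\lambda)^2\mp2\eta\hat U_0(\lambda)+|p|^2 .$$

These matrices commute with $\hat U_0$. It follows that $F(0)=F(\infty)=1$, that $\iota$ exchanges $0$ and $\infty$, and that these two directions preserve the state of rest.

We now apply (17) to the crystal at rest with $\xi\ne0,\infty$. Put $w=p(T-Kz)+w_0$, $\varrho=\gamma_1/\gamma_2$ and

$$\boldsymbol\nu=\bigl(s_0\cosh w+i\varrho c_0,\ \ -c_0\cosh w+is_0/\varrho,\ \ p\sinh w\bigr).\tag{18}$$

The vector $\mathbf N=(\gamma_2\nu_1,\gamma_1\nu_2,\nu_3)$ satisfies $\mathbf N\cdot\mathbf N=0$ and $\partial_T\mathbf N=\mathbf U_0\times\mathbf N$. The range of $\hat N$ is therefore spanned by a solution of (8), for which $\xi\propto e^w$.

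Let $\Sigma=\gamma_2^2|\nu_1|^2+\gamma_1^2|\nu_2|^2+|\nu_3|^2$. Up to normalization, $D(\gamma)\hat N=0$ is solved by

$$(b_1,b_2,b_3)=-2i\eta\omega\,\boldsymbol\nu\times\boldsymbol\nu^*,\qquad b_0+b\gamma_2^2=-2i\eta\omega\Sigma .$$

Indeed, the vector part $\mathbf B$ of $D(\gamma)$ then obeys $\mathbf B\cdot\mathbf N=0$ and $\mathbf B\times\mathbf N=2i\eta\omega\Sigma\,\mathbf N$. Taking $r=1$, so that $T=\tau$, we obtain the pulse

$$u=e^{i\theta_0}\frac{Q+i\Gamma}{Q-i\Gamma},\qquad Q=\mathrm{Re}\,\Sigma,\qquad \Gamma=4\eta\omega\,\mathrm{Im}(\nu_1\nu_2^*).\tag{19}$$

It has carrier frequency $\omega$ and duration $\tau_p=1/\eta$, and it returns every centre to equilibrium. It extends the sharp-line breathers [10,11] to a broadened line. Its group velocity is given by

$$\frac1{v_g}-\frac1a=\frac{\mathrm{Re}(pK)}{\eta}=\left\langle\frac{g_1^2g_2^2\,(\omega_0^2+|p|^2)}{\omega_0\,|\omega_0^2+p^2|^2}\right\rangle.\tag{20}$$

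The transformation can be iterated at distinct points $p_1,\dots,p_N$, because each matrix $D$ is invertible at the other points. The result has the form

$$e^{i\theta'}=e^{i\theta}F_N(\xi_1,\dots,\xi_N),\tag{21}$$

where $\xi_j$ solves (11) at $p_j$ for the starting field. The function $F_N$ is smooth on the product of spheres, and it equals one when every $\xi_j$ is $0$ or $\infty$. Starting from rest gives the $N$-pulse solutions.

## V. THE MODES OF ACOUSTIC TRANSPARENCY

We now find how strongly the pulse (19) excites a given centre. Since $\mathrm{Im}\,K<0$, the variable $w$ takes every complex value modulo $2\pi i$, periodically along the crystal. The pulse therefore runs through *all* matrices (15) with $\det D=\Pi$, apart from the two at the poles, for which $P=0$. This makes the problem algebraic.

Put

$$Z=\frac{8\omega_0^2}{\omega_0^2+p^2},\qquad \frac{D(g)}{|\omega_0^2+p^2|}=q_0+q_n\hat n+q_m\hat m+q_3e_3.\tag{22}$$

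Set $\lambda_j^2=g_j^2+\Lambda$, so that $\Pi=|\Lambda+\omega_0^2+p^2|^2$ for real $\Lambda$. Comparing the powers of $\Lambda$ in $\det D=\Pi$ and using (4), we obtain three conditions, which together are equivalent to it:

$$q_0^2+q_n^2+q_m^2+q_3^2=1,\qquad b^2+\frac{16d^2q_3^2}{|Z|^2}=1,\tag{23}$$

$$\mathrm{Re}\,Z=|Z|\,bq_0+(2q_n+\delta q_m)^2+d^2q_m^2+(d_*^2+4)q_3^2.\tag{24}$$

By (17), the excitation is $P=q_m^2+q_3^2$.

Complete inversion requires $q_0=q_n=0$. Equation (24) then reads $\mathrm{Re}\,Z=d_*^2+4q_3^2$ with $0\le q_3^2\le1$. Conversely, suppose that such a $q_3$ exists. Then $|Z|\ge d^2+4q_3^2\ge4d|q_3|$, so (23) can be solved for real $q_m$ and $b$. Hence *the pulse inverts a centre completely, at some time and place, if and only if*

$$d^2+\delta^2\ \le\ \frac{8\omega_0^2\,(\omega_0^2-\omega^2+\eta^2)}{(\omega_0^2-\omega^2+\eta^2)^2+4\eta^2\omega^2}\ \le\ d^2+\delta^2+4.\tag{25}$$

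The strong-excitation curve of Ref. 4 is thus replaced by a two-dimensional domain.

We next estimate the largest excitation $P_{\max}$ for an arbitrary pulse. For $A>0$ consider the concave function

$$\Phi_A(t)=|Z|t+A(1-t^2)-\mathrm{Re}\,Z .$$

It is negative at $t=-1$ and positive at $t=1$. Its only zero between them is

$$t(A)=\frac{|Z|-|Z-2A|}{2A}.$$

Let $x=\sqrt{1-P}=\sqrt{q_0^2+q_n^2}$, and define

$$A_-=d_*^2-\delta^2\min\{1,\,8/|Z|\},\qquad A_+=d_*^2+4.\tag{26}$$

First, the choice $q_n=q_3=0$, $b=1$, $q_0=t(d_*^2)$ solves (23) and (24). Hence $\min x\le|t(d_*^2)|$.

Second, the quadratic form in $(q_n,q_m,q_3)$ in (24) has eigenvalues $4\omega_0^2/g_1^2$, $4\omega_0^2/g_2^2$ and their sum $A_+$. It is therefore at most $A_+(1-b^2q_0^2)$. This gives $\Phi_{A_+}(bq_0)\ge0$, and so $x\ge bq_0\ge t(A_+)$.

Third, the right-hand side of (24) is at least $-|Z|x+d^2P$. By the Cauchy inequality it is also at least

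$$d_*^2P-x\sqrt{|Z|^2+16\delta^2P}\ \ge\ -|Z|x+\left(d_*^2-\frac{8\delta^2}{|Z|}\right)P.$$

Thus $\Phi_{A_-}(-x)\le0$, and so $x\ge-t(A_-)$.

Consequently, $\min x$ lies between $\max\{0,\,t(A_+),\,-t(A_-)\}$ and $|t(d_*^2)|$. Both numbers are values of the continuous function $|t(A)|$ on $[A_-,A_+]$. Hence $P_{\max}=1-t(A)^2$ for some $A$ in this interval. Writing $Z/(2A)=G/(\alpha+i)$, we conclude that *for every pulse (19) there is an $A\in[A_-,A_+]$ such that*

$$P_{\max}=\frac{2G\left(\sqrt{1+(G-\alpha)^2}+\alpha-G\right)}{1+\alpha^2},\qquad \alpha=\frac{\omega_0^2-\omega^2+\eta^2}{2\eta\omega},\qquad G=\frac{2\omega_0^2}{A\eta\omega}.\tag{27}$$

If $\delta=0$ and $\mathrm{Re}\,Z\le d^2$, the two bounds on $\min x$ coincide, and $A=d^2$ exactly. For a sharp line, the same $\alpha$ governs the delay (20):

$$\frac1{v_g}-\frac1a=\frac{\beta g_1^2g_2^2\,(\omega_0^2+|p|^2)}{4\omega_0\eta^2\omega^2\,(1+\alpha^2)}.\tag{28}$$

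Let us pass to the SVE limit. Take $g_1>g_2$, fix $\theta_0$ with $c_0\ne0$, and let $\omega_0\tau_p\to\infty$ with $(\omega_0-\omega)\tau_p$ and $\omega_0\tau_p/d_*^2$ fixed. Then $A_\pm/d_*^2\to1$, and

$$\alpha\to(\omega_0-\omega)\tau_p,\qquad G\to\frac{2\omega_0\tau_p}{d^2+\delta^2}.\tag{29}$$

Put $\zeta=\mathrm{Re}\,w$ and $\cot\Xi=G-\alpha$, with $0<\Xi<\pi$. To leading order,

$$\gamma_2^2\simeq2\omega_0\eta(G-\alpha-i),\quad Q\simeq\omega_0^2(\cosh2\zeta+\cos\Xi),\quad \Gamma\simeq-4\eta\omega_0c_0^2\,\mathrm{Re}(\varrho\cosh w^*).$$

The squared envelope of $E_\perp\simeq g_1g_2\Gamma/(\omega_0Q)$ becomes

$$\frac{8G}{\tau_p^2\left(G-\alpha+\sqrt{1+(G-\alpha)^2}\,\cosh2\zeta\right)},$$

and the domain (25) shrinks to the curve $2G=\alpha+1/\alpha$.

These are Eqs. (36) and (44) of Ref. 4, where $G$ is denoted by $g$. There is one difference: $d^2$ is replaced by $d^2+\delta^2$. Note that the term $\delta E_\perp(\sigma-\sigma^*)$ in Eq. (22) of that paper generates a zero harmonic of $E_\perp$, which its envelope ansatz omits. The two results agree when $\delta=0$.

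## VI. STABILITY OF THE PULSES

Fix distinct $p_1,\dots,p_N$ with positive real and imaginary parts. Let $\mathcal M$ be the set of profiles $u(\tau)$ of the corresponding $N$-pulse solutions, with $r=1$ and arbitrary positions and phases. Take $u_\star\in\mathcal M$. We prove the following statement, in which norms are those of $L^2(d\tau)$.

*For every $\varepsilon>0$ there is an $\varepsilon'>0$ with this property. If an admissible input satisfies $\|u(\cdot,0)-u_\star(\cdot-\tau_0)\|<\varepsilon'$ for some $\tau_0$, then*

$$\inf_{v\in\mathcal M}\|u(\cdot,z)-v\|<\varepsilon\qquad\text{for all }z\ge0.\tag{30}$$

The line may be sharp or broadened, and the integrability hypothesis used for (14) is not needed.

We remove the pulses, propagate the small remainder, and restore the pulses. This strategy is known from conservative integrable equations [16]. In an absorbing medium, the place of the conserved norm is taken by inequality (7). Distances between values of $\xi$ are measured on the sphere. The constants below are uniform for $p$ near the $p_j$.

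**Change of time.** For any real $\phi$,

$$|u-e^{i\phi}|^2=(r-1)^2+r\,|e^{i\theta}-e^{i\phi}|^2 .$$

In particular, $\|r-1\|<\varepsilon'$ for all $z$. For any $\tau_j$ we also have

$$|T(\tau)-T(\tau_j)-(\tau-\tau_j)|\le\|r-1\|\,|\tau-\tau_j|^{1/2}.$$

An $N$-pulse profile is a Lipschitz function of the points $C_je^{p_j(\tau-\tau_j)}$, $|C_j|=1$, which approach the poles exponentially. Replacing $\tau-\tau_j$ by $T(\tau)-T(\tau_j)$ thus changes it by $O(\varepsilon')$ in $L^2$, uniformly in the $\tau_j$. For the fixed profile $u_\star(\cdot-\tau_0)$, the single reference point $\tau_0$ suffices. It is therefore enough to prove the statement for $e^{i\theta}$ in $L^2(dT)$.

**Small fields.** Let $\|y\|$ be small, and let $\xi$ solve (11) with $|\xi(T_0)|=1$. For $T\le T_0$,

$$\xi(T)=\xi(T_0)e^{p(T-T_0)}-\int_T^{T_0}e^{p(T-T')}h\,dT' .$$

As long as $|\xi|\le2$, the integral is $O(\|y\|)$ in both $L^2$ and $L^\infty$. By continuity, $|\xi|\le2$ then holds for all $T\le T_0$. The same argument applies to $1/\xi$ for $T\ge T_0$. Hence, uniformly in $T_0$,

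$$\bigl\|\mathrm{dist}\bigl(\xi,\ \xi(T_0)e^{p(T-T_0)}\bigr)\bigr\|\le C\|y\|.\tag{31}$$

**Removal of the pulses at the entrance.** Take the solution of the first of Eqs. (8) that decays at $+\infty$, given by (12), and the analogous solution that decays at $-\infty$. Their Wronskian is analytic in $p$ and continuous in the field in $L^2$.

For the reference profile $u_\star$ this Wronskian vanishes at $p_N$. Indeed, the last transformation used to construct $u_\star$ has $\xi$ running from $0$ to $\infty$. So $\iota(\xi)$ runs from $\infty$ to $0$ and represents a solution that decays at both ends.

The Wronskian does not vanish at nearby $p\ne p_N$. There the Darboux matrices are bounded and have bounded inverses, and the crystal at rest has no solution that decays at both ends.

By Hurwitz's theorem, the Wronskian of the perturbed input has a zero $p_N'$, and $p_N'\to p_N$ as $\varepsilon'\to0$. The direction of the corresponding eigenfunction converges in $L^2$ to the reference one. On the tails this follows from (12), and on the remaining finite interval from the continuous dependence of solutions of (8). By translation invariance, none of this depends on $\tau_0$.

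Apply (17) with this eigenfunction. The function $F$ is smooth and equals one at both poles for every $p$. Therefore the new field tends in $L^2$ to the reference $(N-1)$-pulse profile. It is still at rest for $T\le0$, since $\xi=\infty$ there. After $N$ such steps we obtain a field $\tilde\theta(T,0)$ whose deviation $\tilde y$ satisfies $\|\tilde y(\cdot,0)\|\to0$ as $\varepsilon'\to0$.

**Propagation and restoration.** Apply the same $N$ transformations to the whole solution. At each step use the solution of (8) that is proportional to $\varphi_+$ for $T\le0$. Each step gives a solution of (6) that is at rest for $T\le0$. By (7), all these solutions have finite $\|y\|$, and

$$\|\tilde y(\cdot,z)\|\le\|\tilde y(\cdot,0)\|.\tag{32}$$

As shown in Section III, each $\psi$ used here decays as $T\to+\infty$ for every $z$. Its direction thus runs from $\infty$ to $0$, and the direction $\iota(\xi)$ that generates the inverse step runs from $0$ to $\infty$. Carry these inverse directions to the field $\tilde\theta$ by the subsequent Darboux matrices. Those matrices are diagonal in the basis $\varphi_\pm$ as $T\to\pm\infty$, so the limits are unchanged. Undoing the $N$ steps gives

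$$e^{i\theta}=e^{i\tilde\theta}F_N(\tilde\xi_1,\dots,\tilde\xi_N).$$

Here each $\tilde\xi_j$ solves (11) at $p_j'$ for the small field $\tilde\theta$, and it crosses the unit circle at some $T_j(z)$.

Replace $\tilde\theta$ by $\theta_0$, and each $\tilde\xi_j$ by $\tilde\xi_j(T_j)e^{p_j'(T-T_j)}$. By (31) and (32), the error is $O(\|\tilde y(\cdot,0)\|)$ in $L^2$, uniformly in $z$. The result is an $N$-pulse profile with parameters $p_j'$.

Finally, replace $p_j'$ by $p_j$, both in the exponentials and in $F_N$. Since $F_N=1$ at the poles for all parameters, this costs $O(\max_j|p_j'-p_j|)$, uniformly in the $T_j$. Both errors vanish as $\varepsilon'\to0$, which proves (30).

## VII. CONCLUSION

We have described the modes of acoustic transparency in a strained paramagnetic crystal at arbitrary pulse duration. With the parameters $\alpha$ and $G$ of Eq. (27), the classification of Ref. 4 no longer depends on the SVE approximation (Table I). Complete inversion occurs exactly in the domain (25), and the anisotropy constant that controls long pulses is $d^2+\delta^2$.

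**TABLE I.** Modes of transparency at arbitrary pulse duration. The last column gives the factor $(1+\alpha^2)^{-1}$ in the delay (28).

| Mode | Domain | $P_{\max}$ | Delay factor |
|---|---|---|---|
| ASIT | Eq. (25), $\alpha\ll1$ | $1$ | $\approx1$ |
| ASIST | Eq. (25), $\alpha\gg1$ | $1$ | $\ll1$ |
| AEOT | $G\ll1$, $\lvert\alpha\rvert\ll1$ | $\approx2G$ | $\approx1$ |
| APNT | $G\ll1$, $\alpha\gg1$ | $\approx4G/\alpha$ | $\ll1$ |
| ANNT | $G\ll1$, $-\alpha\gg1$ | $\approx G/\lvert\alpha\rvert^3$ | $\ll1$ |

All these pulses survive broadening of the type (5), for which the area theorem (14) holds. They and their superpositions are orbitally stable over unlimited distances.

Several questions remain open. We have not treated broadening by a random static strain, unequal sound velocities, relaxation, or shear out of the plane of propagation. The stability proof does not cover rational pulses or carrier-free solitons, and it does not show that the perturbation dies out.

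## REFERENCES

1. S. L. McCall and E. L. Hahn, Phys. Rev. Lett. **18**, 908 (1967); Phys. Rev. **183**, 457 (1969).
2. N. S. Shiren, Phys. Rev. B **2**, 2471 (1970).
3. S. V. Voronkov and S. V. Sazonov, Zh. Eksp. Teor. Fiz. **120**, 269 (2001).
4. S. V. Sazonov and N. V. Ustinov, *Modes of nonlinear acoustic transparency in the strained paramagnetic crystal*, arXiv:nlin/0603040.
5. S. V. Sazonov and N. V. Ustinov, JETP **100**, 256 (2005).
6. A. A. Zabolotskii, JETP **96**, 1089 (2003).
7. H. Steudel, A. A. Zabolotskii, and R. Meinel, Phys. Rev. E **72**, 056608 (2005).
8. N. V. Ustinov, arXiv:0705.2833.
9. N. V. Bakhar and N. V. Ustinov, Proc. SPIE **6181**, 61810Q (2006); arXiv:nlin/0512068.
10. S. V. Sazonov and N. V. Ustinov, Theor. Math. Phys. **151**, 632 (2007). For one-component breathers, see N. V. Ustinov, arXiv:nlin/0512056.
11. S. V. Sazonov and N. V. Ustinov, Physica D **366**, 1 (2018).
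12. S. A. Glasgow, M. A. Agrotis, and N. M. Ercolani, Physica D **212**, 82 (2005); M. A. Agrotis, SIGMA **2**, 075 (2006).
13. S. Li and P. D. Miller, arXiv:2105.13293; G. Biondini, B. Prinari, and Z. Zhang, arXiv:2407.19770.
14. M. J. Ablowitz, D. J. Kaup, and A. C. Newell, J. Math. Phys. **15**, 1852 (1974); D. J. Kaup, Phys. Rev. A **16**, 704 (1977).
15. V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, Berlin, 1991).
16. T. Mizumachi and D. Pelinovsky, Int. Math. Res. Not. **2012**, 2034; M. A. Alejo and C. Muñoz, Anal. PDE **8**, 629 (2015); H. Koch and D. Tataru, Publ. Math. IHÉS **139**, 155 (2024); J. Shen, Y. Wu, and C. Yang, arXiv:2610.15507.
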